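\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\GG}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\epsilon}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Gr}{\operatorname{Gr}}

\title{The classification of Mori dream blowups of $\PP^n\times\PP^{n+1}$}
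\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the blowup of $\PP^n\times\PP^{n+1}$ in $s$ very general points is log Fano if $s\le\max\{6,n+3\}$, and is not a Mori dream space otherwise. We also decide both properties for the blowups of $\PP^n\times\PP^m$ with arbitrary $n,m\ge2$, except for eight points in $\PP^4\times\PP^6$.
\end{abstract}

\section*{Introduction}

Let $X^{n,m}_s$ be the blowup of $\PP^n\times\PP^m$ in $s$ very general points. We ask when this variety is log Fano, and when it is a Mori dream space. For one factor, or for factors of equal dimension, both questions are settled by work of Mukai \cite{Muk04,Muk05}, Castravet--Tevelev \cite{CT06}, Araujo--Massarenti \cite{AM16} and Lesieutre--Park \cite{LP17}. There the obstruction to finite generation is an infinite Weyl group.

For unequal dimensions no such group is available. Grange--Postinghel--Prendergast-Smith \cite{GPP} showed that $X^{1,2}_s$ and $X^{1,3}_s$ are log Fano for $s\le6$, and Bolognesi--Massarenti--Poma \cite{BMP} treated $X^{1,n}_{n+1}$. Postinghel and Prendergast-Smith \cite{PP} then proved that $X^{n,n+1}_s$ is log Fano for $s\le n+2$, and for $s=n+3$ when $n\le2$. They asked whether $X^{n,n+1}_{n+3}$ is always log Fano, and which of
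\[
X^{2,3}_6,\quad X^{2,3}_7,\quad X^{3,4}_7,\quad X^{4,5}_8
\]
are log Fano or Mori dream spaces \cite[Questions 8.3 and 8.4]{PP}.

Our main result, Theorem \ref{main}, answers both questions. For all $n\ge1$,
\[
X^{n,n+1}_s\text{ is log Fano}\iff X^{n,n+1}_s\text{ is a Mori dream space}\iff s\le\max\{6,n+3\}.
\]
Theorem \ref{main2} extends the classification to all $X^{n,m}_s$ with $2\le n\le m$, apart from $X^{4,6}_8$, which we do not decide.

The log Fano structures are built in Section \ref{sec-lf}. The boundaries are determinantal, and we control their singularities by degeneration instead of by a log resolution. The central negative case is $X^{3,4}_7$. In Section \ref{sec-347} we map it to a cubic sixfold, and we find on a blowup of this cubic a genus one fibration with a non-torsion divisor class of degree zero. The other negative cases are fibred in one of four threefolds. We study these through their anticanonical K3 surfaces in Section \ref{sec-3folds}, and construct the fibrations in Section \ref{sec-2m}.

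\section{Preliminaries and background}

We work over $\CC$ and follow the terminology of \cite{KM98}. A projective variety $X$ is \emph{log Fano} if it carries a klt pair $(X,\Delta)$ with $-(K_X+\Delta)$ ample; it is equivalent to ask for nef and big. We use the following known results.
\begin{itemize}
\item Smooth log Fano varieties are Mori dream spaces \cite{BCHM}. The log Fano property passes to small $\QQ$-factorial modifications and to images under surjective morphisms \cite{FG12}.
\item For $n\ge2$, the blowup $X^{n,0}_s$ of $\PP^n$ is log Fano if $s\le n+3$, or $n\in\{2,4\}$ and $s\le8$, or $n=3$ and $s\le7$. Otherwise it is not a Mori dream space \cite{Muk04,CT06,AM16}, and then no $X^{n,m}_s$ is one \cite[Corollary 6.9]{GPP}.
\item Any $n+3$ general points of $\PP^n\times\PP^{n+1}$ lie on a unique \emph{distinguished rational curve} \cite[Corollary 2.3]{PP}. In suitable coordinates it is $t\mapsto([1:\dots:t^n],[1:\dots:t^{n+1}])$.
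\end{itemize}

\subsection{Notation}
\begin{notation}
The blown-up points are $p_i=(p_i^1,p_i^2)$. Their exceptional divisors, on $X^{n,m}_s$ or on $X^{n,0}_s$, are $E_i$, and $E=\sum E_i$. We write $X\approx X'$ if $X$ and $X'$ are isomorphic in codimension one. Projective bundles parametrise quotients. In $\CC^s$, the standard basis is $e_i$, and $\one=\sum e_i$.
\end{notation}

\begin{lemma}\label{bundle}
Let $n,m\ge2$ and $s\ge m+2$.
\begin{enumerate}
\item[(a)] $X^{n,m}_s\approx\PP(\cK)$, where $\cK$ is the following bundle on $X^{n,0}_s$:
\[
\cK=\ker\Big(\cO^{m+1}\to\bigoplus\cO_{E_i}\Big)=\ker\Big(\bigoplus\cO(-E_i)\to\cO^{s-m-1}\Big).
\]
Here the first map is evaluation at the $p_i^2$, and the second is given by its cokernel $\CC^s\to\CC^{s-m-1}$.
\item[(b)] $X^{n,m}_s$ is isomorphic in codimension one to a $\PP^2$-bundle over $X^{n-1,m-1}_{s-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
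Let $p$ be a point of a projective bundle $\PP(\mathcal V)$, lying over a point $y$ of a smooth base of dimension at least $2$. Blow up $y$, with exceptional divisor $E_y$. Then $\PP(\ker(\mathcal V\to\cO_{E_y}))$ has just one divisor over $y$, and local coordinates show that it is the exceptional divisor of $p$. So this bundle is isomorphic in codimension one to the blowup of $\PP(\mathcal V)$ at $p$. This gives (a). It also gives (b), since the toric variety $X^{n,m}_1$ has the same rays as a $\PP^2$-bundle over $\PP^{n-1}\times\PP^{m-1}$.
\end{proof}

\subsection{Finite generation}
\begin{definition}
A normal variety $U$ over a field, not necessarily complete, has \emph{property (F)} if the algebra $\bigoplus_{a\in\ZZ^r}H^0(U,\sum a_iD_i)$ is finitely generated for all divisors $D_1,\dots,D_r$.
\end{definition}
Mori dream spaces have (F). The next lemma is in the spirit of Okawa \cite{Oka} and Laface--Ugaglia \cite{LU}.

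\begin{lemma}\label{F}
Suppose that $U$ has (F).
\begin{enumerate}
\item[(a)] A normal variety birational to $U$, all of whose prime divisors appear on $U$, has (F).
\item[(b)] The generic fibre of a dominant morphism from an open subset of $U$ has (F).
\item[(c)] Let $\pi\colon U\dashrightarrow Z$ be dominant, with $Z$ smooth. Assume that the generic fibre is birational to a projective space all of whose prime divisors appear on $U$, and that every prime divisor of $Z$ is dominated by one of $U$. Then $Z$ has (F).
\item[(d)] Let $Y\subset U$ be a subvariety and let $A,L$ be line bundles. If for all large $j$ a positive multiple of $A+jL$ has a section that is nonzero on $Y$, then so does a positive multiple of $L$.
\end{enumerate}
In particular, on a smooth projective curve with (F), every line bundle of degree zero is torsion.
\end{lemma}
\begin{proof}
Removing a prime divisor amounts to adding it to the list of the $D_i$ and setting its canonical section equal to $1$. This gives (a), and (b) follows by localisation. For (c), remove the indeterminacy locus and the finitely many divisors with image of codimension at least $2$. Then $\pi^*D$ and $D$ have the same sections for every $D$. For (d), the degrees of the sections that are nonzero on $Y$ form a finitely generated monoid in $\ZZ^2$, so they span a closed cone.
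\end{proof}

The use of non-torsion line bundles to obstruct finite generation goes back to Zariski \cite{Zar}; see also \cite{Tot}.

Property (F) passes to the algebraic closure of the ground field if all geometric divisor classes are already defined over that field. A geometric generic member of a family is isomorphic, as a scheme, to a very general complex member. We use these two facts without comment.

\section{The log Fano property}\label{sec-lf}

\begin{lemma}\label{criterion}
Let $P=\PP^n\times\PP^m$. Suppose that for general $p_1,\dots,p_s$ there is a log canonical pair $(P,\Delta)$ with $\Delta\sim_\QQ-K_P$ and $\operatorname{mult}_{p_i}\Delta\ge n+m-1$ for all $i$, strictly for $i=1$. Then $X^{n,m}_s$ is log Fano.
\end{lemma}
\begin{proof}
By permuting the points and averaging, we can make all the inequalities strict. For small $\eps>0$ the pair $(P,(1-\eps)\Delta)$ is klt and its crepant pullback to the blowup is effective. The anti-log-canonical class is the pullback of $-\eps K_P$, which is nef and big.
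\end{proof}

Log canonicity is an open condition in families of divisors on $P$ \cite[Section 9.5.D]{Laz}. So we may check it after specialising the points, or after taking initial forms.

\subsection{The variety $X^{n,n+1}_{n+3}$}
We use minors of the matrices that define the bilinear secant varieties of \cite{PP}. Products of Hankel determinants with squarefree initial term are familiar from the study of $F$-purity \cite{CMSV,Sec}, and Gr\"obner bases for the matrices below are studied in \cite{Nam}.

\begin{theorem}\label{n+3}
$X^{n,n+1}_{n+3}$ is log Fano for every $n\ge1$.
\end{theorem}
\begin{proof}
Take coordinates $w_1,w_3,\dots,w_{2n+1}$ and $w_0,w_2,\dots,w_{2n+2}$ on the two factors, so that the distinguished curve $C$ is $w_{2j}=w_{2j+1}=t^j$ and $p_1$ is the point $t=0$. For $a=0,1,2$, let $k_a$ be the number of indices congruent to $a$ modulo $3$, and put
\[
f_a=\det(w_{a+2r+c})_{0\le r,c<k_a}.
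\]
These forms are bihomogeneous. Give $w_h$ the weight $h^2$. By the rearrangement inequality, the diagonal term is the only term of top weight in $f_a$. So the initial form of $f_0f_1f_2$ is $\prod w_h$, and $f_0f_1f_2$ defines a log canonical anticanonical divisor.

The matrices have rank at most one along $C$, so $f_a$ has multiplicity at least $k_a-1$ there. These numbers add up to $2n$. The matrix of $f_2$ vanishes at $p_1$, so the multiplicity at $p_1$ is at least $2n+1$. Now apply Lemma \ref{criterion}.
\end{proof}

\subsection{The variety $X^{2,3}_6$}
\begin{lemma}\label{det}
Let $f_0,\dots,f_m$ be bihomogeneous forms on $\PP^n\times\PP^m$, linear in the coordinates $y_i$ of $\PP^m$, with determinant $\delta\ne0$. If $(\PP^n,\operatorname{div}\delta)$ is log canonical, then so is $(\PP^n\times\PP^m,\sum\operatorname{div}f_i)$.
\end{lemma}
\begin{proof}
Work over a chart of $\PP^n$ with volume form $\omega$, and let $\Omega$ be the Euler form on $\PP^m$. The birational map $y_i\mapsto f_i$ pulls $\omega\wedge\Omega/(\delta\prod y_i)$ back to $\omega\wedge\Omega/\prod f_i$. So the pair is crepant birational to a product of log canonical pairs.
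\end{proof}

\begin{theorem}\label{236}
$X^{2,3}_6$ is log Fano.
\end{theorem}
\begin{proof}
Counting conditions gives a form $D_i$ of bidegree $(1,1)$ through the six points and singular at $p_i$. It also gives a form $Q$ of bidegree $(0,2)$ through the six points and singular at $p_1$. The divisor $\Delta=\frac12(D_1+\dots+D_6+Q)$ is anticanonical, with multiplicity at least $4$ at each point and at least $9/2$ at $p_1$.

Specialise $p_1^2,p_2^2,p_3^2$ to a line $\PP(A)$ and $p_4^2,p_5^2,p_6^2$ to a line $\PP(A')$, where $\CC^4=A\oplus A'$. For $i\le3$, the conditions force the limit of $D_i$ to vanish on $A$. It is then the graph of the projection $\PP^2\dashrightarrow\PP(A')$ from $p_i^1$ that sends $p_j^1$ to $p_j^2$ for $j\ge4$. The case $i\ge4$ is symmetric. The limit of $Q$ contains both lines and is singular at $p_1^2$. So it is $\alpha\beta$, where $\alpha\in A^*$ vanishes at $p_1^2$ and $\beta\in A'^*$.

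The determinant of $D_1,D_2,D_4,D_5$ is the union of the conics through $\{p_i^1\}_{i\ne3}$ and $\{p_i^1\}_{i\ne6}$, which meet transversally. The determinant of $D_3,\beta,D_6,\alpha$ is the union of a line through $p_3^1$ and the line through $p_1^1,p_6^1$. By Lemma \ref{det}, the limit of $\Delta$ is the average of two log canonical divisors. So Lemma \ref{criterion} applies.
\end{proof}

\subsection{The varieties $X^{3,5}_7$ and $X^{2,4}_6$}
This subsection is needed only for Theorem \ref{main2}.

\begin{theorem}\label{357}
$X^{3,5}_7$ and $X^{2,4}_6$ are log Fano.
\end{theorem}
\begin{proof}
By Lemma \ref{bundle}(b) it suffices to treat $X^{3,5}_7$. Write $\PP^5=\PP(\CC^7/\one)$ and $p_i=(q_i',e_i)$. Let $q_i\in\CC^3$ be Gale dual to the $q_i'$, so that $\sum q_i'\otimes q_i=0$. For $(y,w)\in P=\PP^3\times\PP^5$, the $4\times4$ matrix $\Phi=(\sum w_i\,q_i'\otimes q_i\mid y)$ has rank one at each $p_i$. We use the following forms.
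\begin{itemize}
\item $D=\det\Phi$. It has bidegree $(1,3)$ and is triple at all seven points.
\item The span $\mathfrak u_i$ of the $3\times3$ minors of $\Phi$ modulo $q_i'$ that contain the column $y$. These have bidegree $(1,2)$, and are triple at $p_i$ and double at the other points.
\item Project $\PP^5$ from $e_i$, and take coordinates $y_r,h'_r$ adapted to the distinguished curve through the other six points of $\PP^3\times\PP^4$. Let $\mathfrak t_i$ be the span of the forms $\det(y_r,y_{r+1},h'_{r+c})_{0\le r\le2}$ for $c=0,1,2$. These have bidegree $(2,1)$, vanish at $p_i$, and are double at the other points.
\item A quartic $F$ in $y$ that is triple at $q_1'$ and double at the other $q'_i$. It exists by counting conditions.
\end{itemize}
For $U_i,U_i'\in\mathfrak u_i$ and $T_i\in\mathfrak t_i$, put
\[
\Delta=D+\tfrac12(U_1+T_1+U_2+T_2),\qquad \Delta'=D+\tfrac14\sum_{i\ge2}U'_i+\tfrac38F.
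\]
Both are anticanonical with multiplicity at least $7$ at each point, and $\operatorname{mult}_{p_1}\Delta'>7$. We show that $(1-\eps)\Delta+\eps\Delta'$ is log canonical for some $\eps>0$.

Specialise to $q_i=(1,z_i,z_i^2)$ and $q_i'=c_i(1,z_i,z_i^2,z_i^3)$, where $c_i=\prod_{j\ne i}(z_i-z_j)^{-1}$. In the coordinates $h_k=\sum c_iz_i^kw_i$, the rows of $\Phi$ become $(h_r,h_{r+1},h_{r+2},y_r)$. The group $SL_2$ now acts and preserves $D$. The stabiliser $B_i$ of $z_i$ preserves $\mathfrak u_i$ and $\mathfrak t_i$.

The limit of $F$ contains the twisted cubic. It is double along it, since it defines a section of $N^*(4)=\cO_{\PP^1}(7)^2$ with eight zeros. So it is a quadratic form in the net $\mathfrak q$ of quadrics through the cubic. Being triple at $q_1'$, it contains the cone over the cubic with this vertex. Hence it is a product of two members of $\mathfrak q$.

Suppose $z_i=0$. Give $h_k$ the weight $k^2$ and $y_k$ the weight $(k+\frac12)^2$. The forms
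\[
D,\qquad\det(h_r,y_r,h_{r+1})_{1\le r\le3}\in\mathfrak u_i,\qquad\det(y_r,h_{r+1},y_{r+1})_{0\le r\le2}\in\mathfrak t_i
\]
have initial terms $h_0y_1h_3h_5$, $h_1y_2h_4$ and $y_0h_2y_3$. Identifying linear systems with their base ideals, we see that $(P,D+\mathfrak u_i+\mathfrak t_i)$ is log canonical.

Choose the $U_i'$ very general, and then choose $U_i,T_i$ general. By passing to a log resolution, it is enough to show that $(P,\Delta')$ has nonnegative log discrepancy at each common log canonical place $v$ of the above pairs for $i=1,2$. Each pair has only countably many such places. So $v$ is fixed by the connected groups $B_1$ and $B_2$, and hence by $SL_2$. Therefore $v(F)=2v(\mathfrak q)$, as $\mathfrak q$ is an irreducible representation. Likewise $v(U_i')=v(\mathfrak u)$, where $\mathfrak u$ is the span of the translates of $\mathfrak u_i$, that is, of all $3\times3$ minors of $\Phi$ containing $y$.

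It remains to prove that $(P,D+\frac32\mathfrak u+\frac34\mathfrak q)$ is log canonical. By invariance it suffices to work at the Borel-fixed point, the origin of the chart $h_0=y_0=1$. Put $x_r=y_r-h_r$ and $\Psi=(h_{r+1},x_r,h_{r+2})_{1\le r\le3}$. The lowest order form of $D$ is $\pm\det\Psi$. Among the lowest order forms of $\mathfrak u$ are the $2\times2$ minors of $\Psi$ containing the middle column, and among those of $\mathfrak q$ is $x_3+h_3$. Give $h_k$ the weight $k^2$ and $x_r$ the weight $(r+\frac32)^2-\frac{45}4$. Then a suitable member degenerates to the divisor of
\[
(h_2x_2h_5)\,(x_1h_4)\,(h_3x_3)^{1/2}(x_3+h_3)^{3/4}.
\]
This is log canonical, because $\frac12+\frac12+\frac34\le2$.
\end{proof}

\section{Birational geometry of $X^{3,4}_7$}\label{sec-347}

\begin{theorem}\label{347}
$X^{3,4}_7$ does not have (F).
\end{theorem}
We first reduce to a cubic sixfold, and then fibre it in curves of genus one.

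\subsection{A cubic sixfold}
Take very general points $P_1,\dots,P_5$ and a very general line $\lambda$ in $\PP^2$, and likewise $Q_1,\dots,Q_5$ and $\mu$ in a second plane. We regard $N\in\CC^3\otimes\CC^3$ as a matrix, and as a bilinear form on pairs of lines. Put
\[
W=\{\det N=N(\lambda,\mu)=0\}\subset\PP^8,\qquad\Lambda_i=\PP(P_i\otimes\CC^3+\CC^3\otimes Q_i).
\]
Each $\Lambda_i\cap W$ is a $\PP^3$. Remove from $W$ its singular locus and the sets $\Lambda_i\cap\Lambda_j$. Then blow up the five $\Lambda_i\cap W$, and call the result $W'$.

\begin{lemma}\label{cubic}
If $X^{3,4}_7$ has (F), then so does $W'$.
\end{lemma}
\begin{proof}
Take $(y,z)\in\PP(\CC^5/\one)\times\PP(\CC^5)$, with $p_i=(e_i,e_i)$ for $i\le5$. Define
\[
\xi=(1/z_i)_i,\qquad U=\langle\xi,(y_i/z_i)_i\rangle.
\]
This is a birational map to the variety of flags $\xi\in U\subset\CC^5$. Its inverse is an open immersion where all $\xi_i\ne0$, and sends the divisor $\xi_i=0$ onto $E_i$. So every prime divisor of the flag variety appears on $X^{3,4}_7$.

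Project to $\Gr(2,5)$, and let $A,B$ be the images of $p_6,p_7$. Then $E_6$ and $E_7$ dominate the exceptional divisors of these two points. Letting $z_i\to0$ moves $U$ by the one-parameter group that scales the $i$th coordinate. So the hyperplane $z_i=0$ dominates the exceptional divisor of $\{U\ni e_i\}\cong\PP^3$.

Now consider the natural map $\bigwedge^2\CC^5\to(\CC^5/B)\otimes(\CC^5/A)$. Let $P_i,Q_i$ be the images of $e_i$, and let $\lambda,\mu$ be the images of $A+B$. Every general choice of these data arises in this way. The map is the projection of $\Gr(2,5)$ from the points $A$ and $B$. Write $\CC^5=A\oplus B\oplus\CC e$. Then
\[
\langle a+b,\ e+a'+b'\rangle\longmapsto\begin{pmatrix}a\otimes b'-a'\otimes b&a\\-b&0\end{pmatrix}.
\]
This is an isomorphism onto the open subset $\{a\ne0,\ b\ne0\}$ of $W$. The complement consists of two copies of $\PP^5$, which are the images of the exceptional divisors of $A$ and $B$. Finally, $\{U\ni e_i\}$ maps to $\Lambda_i\cap W$. So Lemma \ref{F}(c) applies, with fibre $\PP^1$.
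\end{proof}

\subsection{A family of quadric surfaces}
For $i\neq j$ let $D_{ij}(N)=N(P_i\times P_j,Q_i\times Q_j)$. The four forms $D_{ij}$ with fixed $i$ cut out $\Lambda_i$. Since $\Lambda_1\cap\Lambda_2\cap\Lambda_3=\emptyset$, the ten forms embed $\PP^8$ as a hyperplane $\sum_{i<j} r_{ij}D_{ij}=0$ in $\PP^9$. By symmetry all the $r_{ij}$ are nonzero.

For general $\delta\in\GG^{10}$, the equation
\[
q_\delta=\sum_{i<j} r_{ij}\delta_{ij}\eps_i\eps_j=0
\]
defines a smooth quadric in $\PP^4$. On this quadric, the equations $D_{ij}(N)=\delta_{ij}\eps_i\eps_j$ define a matrix $N$ of quadratic forms. Where $\eps_i=0$ we have $N\in\Lambda_i$, and so $\det N=0$. Hence on the quadric
\[
\det N=\eps_1\eps_2\eps_3\eps_4\eps_5\,\ell_\delta
\]
for a unique linear form $\ell_\delta$. Put $\Sigma=\{q_\delta=\ell_\delta=0\}$.

Choose bases that begin with $P_1,P_2$ and with $Q_1,Q_2$, and write $N=(n_{ab})$. The lower right $2\times2$ block of $N$ is $\eps_1\overline N$. The entries of $\overline N$ are independent linear forms in the $\delta_{1j}\eps_j$, $j\ge2$.

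\begin{lemma}\label{quadric}
For general $\delta$ the following hold.
\begin{enumerate}
\item[(a)] All five coefficients of $\ell_\delta$ are nonzero.
\item[(b)] $\Sigma$ is a smooth quadric surface, and $N$ has rank $2$ at all its points.
\item[(c)] The conic $\Sigma\cap\{\eps_1=0\}$ is smooth, and $\det\overline N$ does not vanish identically on it.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Identify the two planes so that $P_j=Q_j$ for $j\ge2$. The six forms $D_{jk}$ with $j,k\ge2$ are then coordinates for the symmetric part of $N$. Take an arc on the quadric with $\eps_1=1$ and $\eps_j=a_jt+O(t^2)$, $a_j\ne0$. Along it, $N=tN_0+t^2N_1+\cdots$ with $N_0$ skew-symmetric and nonzero. So
\[
\det N=t^4\tr(\adj(N_0)N_1)+\cdots.
\]
The matrix $\adj(N_0)$ is symmetric, nonzero, and independent of the $\delta_{jk}$ with $j,k\ge2$. The symmetric part of $N_1$ has coordinates $\delta_{jk}a_ja_k$. So the coefficient of $t^4$ is nonzero for general $\delta$, which means that $\ell_\delta(e_1)\ne0$.

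(b), (c) We examine the total space of pairs $(\delta,\eps)$ with $\eps\in\Sigma$. By (a) and the shape of $q_\delta$, at most two of the $\eps_i$ vanish. Up to symmetry there are three cases.

\emph{No $\eps_i$ vanishes.} Here $N$ is a smooth map from the total space to $\{\det=0\}$. The rank one locus has codimension $3$, so it misses the general $\Sigma$. Elsewhere the total space is smooth.

\emph{Only $\eps_1$ vanishes.} If $N$ has rank one, then up to exchanging the planes $N=P_1\otimes x$ for some $x$. So $D_{jk}=\det(P_1,P_j,P_k)\det(x,Q_j,Q_k)$. The Pl\"ucker identity then gives a fixed nontrivial linear relation between $\delta_{23}\delta_{45}$, $\delta_{24}\delta_{35}$ and $\delta_{25}\delta_{34}$, so $\delta$ is not general. If $N$ has rank two, then
\[
\eps_2\eps_3\eps_4\eps_5\,\ell_\delta=-(n_{12},n_{13})\adj(\overline N)(n_{21},n_{31})^T
\]
is a nonzero linear form in the $\delta_{1j}$. These can be varied without changing $\eps$ or $N$. So the total space and its divisor $\eps_1=0$ are smooth here. Moreover $\overline N$ ranges over an open subset of a hyperplane, so it is generically invertible.

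\emph{Both $\eps_1$ and $\eps_2$ vanish.} Expanding the determinant gives
\[
\eps_3\eps_4\eps_5\,\ell_\delta=-n_{12}n_{21}\frac{n_{33}}{\eps_1\eps_2}+n_{12}\frac{n_{23}}{\eps_1}\frac{n_{31}}{\eps_2}+n_{21}\frac{n_{32}}{\eps_1}\frac{n_{13}}{\eps_2}.
\]
The first fraction is a nonzero multiple of $\delta_{12}$. The others are nonzero linear forms in the $\delta_{1k}$ or in the $\delta_{2k}$, $k\ge3$. Rank one occurs at the two points where $n_{12}=0$ or $n_{21}=0$, and there the right side is nonzero for general $\delta$. At the other points its derivative with respect to $\delta_{12}$ is nonzero. So again both spaces are smooth.

Generic smoothness completes the proof.
\end{proof}

\subsection{The genus one fibration}
Write $\Sigma\cong\PP^1\times\PP^1$ and $\eta=\cO(2,2)$. By Lemma \ref{quadric}(b), the right and left kernels of $N$ define morphisms $\Sigma\to\PP^2$. Let $u,u'$ be the pullbacks of $\cO(1)$. Put
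\[
f=\{N(\lambda,\mu)=0\}\subset\Sigma.
\]

\begin{proposition}\label{nontorsion}
For very general $(\delta,\lambda,\mu)$, the curve $f$ is smooth of genus one, and $(u-\eta)|_f$ is a non-torsion line bundle of degree zero.
\end{proposition}
\begin{proof}
Taking Chern characters in
\[
0\to\cO(-u)\to\cO^3\to\cO(\eta)^3\to\cO(\eta+u')\to0
\]
gives $u+u'=2\eta$ and $u\cdot\eta=\eta^2$. So $u-\eta=\cO(k,-k)$ for some $k$.

The base scheme of the net $N(\cdot,\mu)\subset|\eta|$ is the fibre of the right kernel map over $\mu$. It consists of $u^2$ reduced points. So $f$ is smooth by Bertini's theorem, and it has genus one. If $k=0$, the base scheme has length $8$. It is then the complete intersection of two members of $|\eta|$, so the net spans only a pencil. But by Lemma \ref{quadric}(a), every nonzero multiple of $\ell_\delta$ by a linear form involves some $\eps_i^2$. Hence the nine entries of $N$ are linearly independent on $\Sigma$. This shows that $k\ne0$.

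Suppose that $\cO(j,-j)$ is trivial on the very general $f$, for some $j>0$. By semicontinuity it then has a nonzero section on $f$ for every $(\lambda,\mu)$. Take $\lambda\ni P_1$ and $\mu\ni Q_1$. Now $f$ is the union of the plane sections $\eps_1=0$ and $\overline N(\lambda,\mu)=0$. The entries of $\overline N$ are coordinates on $\PP^3=\{\ell_\delta=0\}$. So the second plane runs through the tangent planes of the smooth quadric $\Sigma'=\{\det\overline N=0\}$. By Lemma \ref{quadric}(c), $\Sigma'\ne\Sigma$.

Identify the conic $\eps_1=0$ with the diagonal of $\PP^1\times\PP^1$, and the second conic with the graph of $g\in GL_2$. When $g$ has distinct eigenvalues, their ratio is the class of $\cO(1,-1)$ in $\operatorname{Pic}^0(f)=\GG$. So this ratio is a root of unity, and $\tr(g)^2/\det g$ is constant on the dual quadric of $\Sigma'$. That quadric therefore has an equation $\tr(g)^2=c\det g$. Dualising, $\Sigma'$ has an equation $q_\delta+c'\eps_1^2=0$. So $\Sigma'$ contains the conic $\eps_1=0$, which contradicts Lemma \ref{quadric}(c).
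\end{proof}

\begin{proof}[Proof of Theorem \ref{347}]
The torus $\GG^4\subset\PP^4$ acts freely on $\GG^9\subset\PP^9$, multiplying $D_{ij}$ by $\eps_i\eps_j$. Let $T$ be the five-dimensional quotient, and let $\delta$ be the generic point of a section. The generic fibre of $W\dashrightarrow T$ is then the part of $f$ where no $\eps_i$ vanishes. The curve $f$ and the bundles $u,\eta$ are defined over $\CC(T)$.

We claim that every closed point of $f$ is a prime divisor of $W'$. This is clear where no $\eps_i$ vanishes. Only finitely many points of $\Sigma$ have two zero coordinates, and $f$ avoids them because $\lambda,\mu$ are general. So consider a point of $f$ where only $\eps_i$ vanishes. The corresponding valuation has centre in $\Lambda_i$, outside the other $\Lambda_j$. There $N$ has rank two and its left kernel is a line through $P_i$, hence different from $\lambda$. So $W$ is smooth at the centre. The four $D_{ij}$ have equal order and the other $D_{jk}$ are units, so $W'\dashrightarrow T$ is regular at the centre on $W'$. This centre dominates $T$, so it has dimension $5$. It is therefore the exceptional divisor over $\Lambda_i\cap W$, and the claim follows.

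If $X^{3,4}_7$ had (F), then $f$ would have (F) by Lemmas \ref{cubic} and \ref{F}. This contradicts Proposition \ref{nontorsion}.
\end{proof}

\section{Four threefolds}\label{sec-3folds}

Let $\cQ$ be a small resolution of the rank four quadric in $\PP^4$. Let $\alpha,\beta$ be its two pencils of planes, and put $H=\alpha+\beta$. We consider the following blowups, with very general centres.
\begin{itemize}
\item $V_1$: the blowup of $\cQ$ along seven lines contained in planes of $\beta$.
\item $V_2$: the blowup of $\cQ$ along four conics, each meeting two disjoint lines $l_1,l_2$ that lie in planes of $\alpha$.
\item $V_3$: the blowup of $\cQ$ in seven points.
\item $V_4$: the blowup of $\PP^3$ along seven chords of a twisted cubic.
\end{itemize}
Theorem \ref{main} needs only $V_1$ and $V_4$. Anticanonical K3 surfaces are used to study blowups along space curves in \cite{DZ}; for finite generation on K3 surfaces see \cite{AHL}.

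Besides the Torelli theorem, we use two facts about K3 surfaces \cite{Huy}. First, every even hyperbolic lattice of rank at most $10$ is a Picard lattice, with any chosen Weyl chamber as ample cone. Second, a primitive nef class $H$ with $H^2\ge4$ embeds the surface, up to contracting the curves orthogonal to $H$, unless some isotropic class has $H$-degree $1$ or $2$ (Saint-Donat). A \emph{root} is a class of square $-2$.

\subsection{Blowups of the quadric cone}
\begin{proposition}\label{V123}
For $i=1,2,3$ and any $D_0\in|-K_{V_i}|$, the variety $V_i\setminus D_0$ does not have (F).
\end{proposition}
\begin{proof}
Let $\Lambda$ be the lattice with basis $\alpha,\beta$ and pairwise orthogonal roots $c_i$, one for each centre, together with two orthogonal roots $l_1,l_2$ in the case of $V_2$. We set $\alpha^2=\beta^2=0$ and $\alpha\beta=3$. The other products, and a class $\gamma$, are as follows:
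\[
\begin{array}{lll}
V_1:&c_i\alpha=1,\ c_i\beta=0,&\gamma=3H-\sum c_i;\\
V_2:&c_i\alpha=c_i\beta=c_il_j=l_j\beta=1,\ l_j\alpha=0,&\gamma=3H-\sum c_i;\\
V_3:&c_i\alpha=c_i\beta=0,&\gamma=3H-2\sum c_i.
\end{array}
\]
In each case $\gamma$ is a root of positive degree.

For $x=a\alpha+b\beta-\sum m_ic_i-\sum k_jl_j$, put $M=\sum m_i$, $S=\sum m_i^2$, $p=\alpha x$ and $q=\beta x$. Then $p=3b-M$ for $V_1,V_2$, and
\[
\tfrac32x^2=pq-R.
\]
Here $R=3S$ for $V_1,V_3$, while $R=3S+(M-k_1-k_2)^2+k_1^2+k_2^2+(k_1-k_2)^2$ for $V_2$. Either $R\ge3$, or $R=0$ and $3$ divides $p$ and $q$. It follows that roots have $pq\ge0$, and that no isotropic class has degree $1$ or $2$. The only roots with $p=q=0$ are the $\pm c_i$ for $V_3$.

So there is a K3 surface $D$ with Picard lattice $\Lambda$ on which $\alpha,\beta$ are nef and the $c_i$ are effective. The system $|H|$ maps it to a sextic on a rank four quadric, missing the vertex. The $c_i$ become disjoint lines, disjoint conics or nodes respectively, and the $l_j$ become lines. (The conics are irreducible, because for $V_2$ every root of degree one has $p=0$.) Thus $D$ is an anticanonical divisor on a member $V$ of our family, and $-K_V|_D=\gamma$.

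We will show that $h^0(D,\gamma)=1$ and that $D\setminus\gamma$ does not have (F). This suffices. Indeed, it gives $h^0(-K_V)=2$, which is the lower bound $30-28$ obtained by counting conditions on cubics. So $D$ deforms with $V$. By specialisation, the geometric generic member of the pencil $|-K_{V_i}|$ also has Picard lattice $\Lambda$, and the same arguments apply to it. Lemma \ref{F}(b) then gives the result.

\medskip\noindent\emph{The case of $V_1$.} Roots satisfy $S=ap+1$, and $\gamma x=2a+3p-2M$. No root has $p=0$, so the elliptic fibration $|\alpha|$ has irreducible fibres. A section has $p=1$ and $\gamma x=2(S-M)+1>0$. Since $\gamma\alpha=2$, a component of $\gamma$ that meets $\gamma$ negatively is a bisection $\gamma-j\alpha$. Its square is $-2-4j$, so $j=0$ and $\gamma$ is a $(-2)$-curve.

Put $f_1=\alpha$ and $f_2=2H-c_1-\dots-c_4$. These classes are isotropic, with $f_1f_2=\gamma f_1=\gamma f_2=2$. Let $M',S'$ be the sums $M,S$ taken over $i\le4$, so that $f_2x=2(a+p-M')$. If a $(-2)$-curve has $M'>a+p$, then $M'^2\le4ap+4$ forces $a+p=1$. Then $S=1$ and $M'\ge2$, which is absurd. So $f_2$ is nef.

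If a root is orthogonal to both $f_2$ and $\gamma$, then $p=2(M-M')\ne0$ and $S'\ge(a+p)^2/4\ge S-1$. This forces $a=p=\pm2$ and $3b=p+M=\pm7$, which is again absurd. So both classes $\gamma+2f_i$ are ample.

Let $\sigma_i$ be minus the product of the reflections of $H^2(D,\ZZ)$ in the orthogonal classes $\gamma$ and $\gamma+f_i$, whose squares are $-2$ and $2$. It is a Hodge isometry fixing $\gamma$ and $f_i$, so it comes from an automorphism. Modulo $\gamma$ we have $\sigma_1f_2=4f_1-f_2$ and $\sigma_2f_1=4f_2-f_1$. So $\sigma_1\sigma_2$ has infinite order on $\Lambda/\ZZ\gamma$. It preserves the effective cone of $D\setminus\gamma$, which is pointed and of full dimension. Hence this cone is not rational polyhedral, and (F) fails.

\medskip\noindent\emph{The case of $V_2$.} The hyperplanes through $c_1$ cut out an elliptic pencil $\tau=H-c_1$, and $\tau x=2(a+b-M-m_1)$. Modulo $\tau$, a class in $\tau^\perp$ has $m_1=0$, and then
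\[
-\tfrac12x^2=(M-\tfrac32a)^2+\tfrac14a^2+S+\textstyle\sum(k_j-\tfrac12a)^2.
\]
So the vertical $(-2)$-curves are the $l_j$ and the $\tau-l_j$. The root $\gamma'=\gamma-l_1-l_2$ meets each of them once. Since $\gamma'\tau=2$ and $\tau x$ is always even, $\gamma'$ is the sum of one bisection and a vertical divisor $Z$. The inequality $(\gamma'-Z)^2\ge-2$ gives $Z=0$. So $\gamma=l_1+\gamma'+l_2$ is an $A_3$ chain.

If $x$ is orthogonal to this chain, then $b-M+2k_j=0$ and $5(a+b)-8M+k_1+k_2=0$. So $k_1=k_2$ and $a\equiv b\equiv M\pmod2$, and therefore $x^2/2\equiv ab+M$ is even. In particular no root is orthogonal to the chain.

Suppose that $D\setminus\gamma$ has (F). Its effective cone, viewed in the five-dimensional orthogonal complement of the chain, is then polyhedral. It contains the round positive cone. So its extremal rays have negative square, and come from $(-2)$-curves. A facet gives four such curves which, with the chain, span a negative semidefinite lattice of rank $7$. Modulo the radical we obtain an ADE root system of rank at least $6$ containing $A_3$. Every such system has a root orthogonal to the $A_3$, and this is a contradiction.

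\medskip\noindent\emph{The case of $V_3$.} Let $\mu=(3,3,3,3,2,2,2)$ and $f=4H-\sum\mu_ic_i$. Then $f^2=f\gamma=0$, and $f-\gamma$ is effective. With $d=a+b$, a root satisfies
\[
G:=\tfrac34(a-b)^2+|m-\tfrac d8\mu|^2=1+\tfrac d8\,fx.
\]
Rounding to the nearest integers gives $G\ge1$ unless $8$ divides $d$. Since $fx$ is even and $fc_i>0$, the class $f$ is nef. So $\gamma$ is a proper part of a fibre of $|f|$, and $h^0(\gamma)=1$.

A root orthogonal to $f$ has $G=1$ and $\mu\cdot(m-\frac d8\mu)=0$. This is impossible if $8$ divides $d$, and otherwise it forces $m_5=m_6=m_7$. So $c_6-c_7$ is not in the span of the vertical curves. It therefore restricts to a non-torsion class of degree zero on the generic fibre. This fibre is a complete curve in $D\setminus\gamma$, so (F) fails.
\end{proof}

\subsection{Seven chords of a twisted cubic}
\begin{proposition}\label{V4}
$V_4$ does not have (F).
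\end{proposition}
\begin{proof}
Let $\Lambda$ have basis $h,g$ and orthogonal roots $c_1,\dots,c_7$, with $h^2=4$, $hg=5$, $g^2=2$, $hc_i=1$ and $gc_i=0$. For $x=ah+bg-\sum m_ic_i$, put $d=gx/2$ and $\nu_i=m_i+a/2$. Then
\[
\tfrac12x^2=d^2-\tfrac52a^2-|\nu|^2,\qquad hx=5d-5a-\textstyle\sum\nu_i.
\]
If $a$ is odd, then $x^2/2$ is even. So roots have $a$ even and $d,\nu_i$ integral. Take a K3 surface $D$ with this lattice, with $g$ nef and the $c_i$ effective. The $\pm c_i$ are the only roots with $d=0$.

Suppose that $x$ is a root or is isotropic, with $d>0$ and $hx\le2$. The Hodge index theorem, applied to $x-\frac25dh\in g^\perp$, gives $d\le3$ in the first case and $d<\frac52$ in the second. So either $a=0$ and $hx\ge5d-d^2-1\ge3$, or $(|a|,d,\nu)=(2,3,0)$ and $hx\ge5$. Both are contradictions. Hence $h$ embeds $D$ as a quartic, and the lines $c_i$ are its only curves of degree at most $2$. The root $\Gamma=2h-g$ has degree $3$ and is not a sum of these lines. So it is a twisted cubic, and the $c_i$ are chords of it.

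Put $\gamma=4h-\sum c_i$ and $f=4h-2c_1-c_2-\dots-c_5$. Then $f^2=f\gamma=0$. With $\mu=(4,3,3,3,3,2,2)$, a root satisfies
\[
G:=\tfrac52(a-\tfrac25d)^2+|\nu-\tfrac d{10}\mu|^2=1+\tfrac d{10}\,fx.
\]
As $a$ is even, $G\le1$ requires $d\equiv0,\pm1,\pm4,5\pmod{10}$. In these four cases rounding gives $G\ge1,1,\frac45,1$ respectively; in the first we use that $x$ is not a multiple of $f$. So no root with $d>0$ has $fx<0$, and $f$ is nef.

Let $x$ be a root orthogonal to $f$. Up to sign and multiples of $f$, we have $d\in\{0,1,4,5\}$ and $G=1$. The first two values give $x=\pm c_i$ or $x=g$, which are not orthogonal to $f$. The last two give $a=2$ and $\nu_7=1$. So all vertical curves have $m_7=0$, whereas $\gamma$ has $m_7=1$. Hence $\gamma$ is not effective, and it is non-torsion on the generic fibre of $|f|$.

In particular $D$ is the only quartic through the seven chords. Every configuration of $\Gamma$ and seven chords lies on a quartic, since $35-13-21=1$. So $D$ deforms with the configuration. By specialisation, everything above holds for the very general one.

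The quartics that are double along $c_1$ and contain $c_2,\dots,c_5$ form a vector space of dimension at least $35-13-20=2$. So they form a pencil, which cuts out $|f|$ on $D$. Its base locus in $V_4$ is disjoint from $D$. Let $T$ be the generic member with the base locus removed. The complete curve $Y=T\cap D$ has normal bundle $\gamma|_Y$ in $T$, which is non-torsion of degree zero. If $A$ is ample on a smooth completion of $T$, then so is $A+jY$ for all $j\ge0$. But no positive multiple of $Y$ has a section that is nonzero on $Y$. By Lemma \ref{F}(d), $T$ does not have (F), and so neither does $V_4$.
\end{proof}

\section{Birational geometry of $X^{2,m}_s$}\label{sec-2m}

\begin{theorem}\label{2m}
None of $X^{1,2}_7$, $X^{2,3}_7$, $X^{2,4}_7$, $X^{2,5}_7$ and $X^{2,6}_8$ has (F).
\end{theorem}
We treat the five varieties in turn. In this section $S$ is a del Pezzo surface $X^{2,0}_s$, and $H$ is the class of a line.

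\subsection{The variety $X^{1,2}_7$}
Perform elementary transformations over $\PP^1$ at the seven points. They exhibit $X^{1,2}_7$ as the blowup of $\PP(\cO(-2)^2\oplus\cO(-3))\cong\cQ$ along seven lines in fibres. The construction is reversible, so the lines are very general. Thus $X^{1,2}_7\cong V_1$, and Proposition \ref{V123} applies.

\subsection{The varieties $X^{2,3}_7$ and $X^{2,4}_7$}
Let $(m,s,j)$ be $(3,7,2)$ or $(4,6,1)$. There is a second contraction $S\to\PP^2$, with line class $H'=-jK_S+2H-E$. Its exceptional curves $E'_i$ are the cubics double at $p_i^1$, respectively the conics missing $p_i^1$. Let $p_i'\in\PP^2$ be their images.

\begin{lemma}\label{steiner}
For a very general $(m+4)$-dimensional space $\cM$ of $3\times3$ matrices,
\[
X^{2,m}_s\approx\{(v,M)\in\PP^2\times\PP(\cM):Mv=0\}\times_{\PP^2}S.
\]
\end{lemma}
\begin{proof}
We have $\cK|_{E_i'}\cong\cO(-j)^{m+1}$. For $s=6$ this is clear, since the restriction is the kernel of $\cO\oplus\cO(-1)^5\to\cO$. For $s=7$ it is the kernel of $\cO(-2)\oplus\cO(-1)^6\to\cO^3$. Here it suffices to specialise the map $\CC^7\to\CC^3$ so that its rows are supported on three disjoint pairs of indices other than $i$.

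So $\cK(-jK_S)$ is the pullback of a bundle $\cS$ on $\PP^2$, and $c_1(\cS)=3$. The bundle $\cS(-1)$ pulls back to $\cK(E-2H)$, which has no cohomology by the second description of $\cK$. The dual description and Kodaira vanishing give $H^0(\cS^*(-1))=0$, so $H^2(\cS(-2))=0$. Thus $\cS$ is $0$-regular and $H^0(\cS(-1))=0$. It therefore has a resolution
\[
0\to\cO(-1)^3\to\cO^{m+4}\to\cS\to0,
\]
which gives the stated equations.

A bundle on $S$ has the form $\cK$ when it restricts to $\cO^m\oplus\cO(1)$ on each $E_i$ and the corresponding elementary transform is trivial. These conditions are open. So the general bundle with such a resolution occurs.
\end{proof}

For $X^{2,3}_7$, send a matrix $M$ of rank two to its left kernel. The generic fibre is a general $\PP^3$ of $2\times3$ matrices, minus the twisted cubic of matrices of rank one. On it the fibres of $v$ are the chords of the cubic. So base change to $S$ blows up seven very general chords. The result is isomorphic in codimension one to $V_4$, and Proposition \ref{V4} applies.

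For $X^{2,4}_7$, blow up the model of $X^{2,4}_6$ at a very general point $M_0$. Map it to $(\PP^1)^3$ by recording the line that joins the left kernels of $M$ and $M_0$, and the direction of $Mp_i'$ modulo $M_0p_i'$ for $i=5,6$. We describe a general fibre.

After row operations, $M$ has rows $\rho_1,\rho_2,\rho_3$, the second row of $M_0$ is zero, and the first condition says $\rho_1=t\rho_2$. The other two conditions and the equation of $\cM$ say $\rho_3=\rho_1A+\rho_2B$. Here $A,B$ are general matrices with common eigenvectors $p_5',p_6'$. So the closure of the fibre in $\PP(\cM)$ is a Segre threefold $Z=\PP^1\times\PP^2$, and $M_0$ is a general point with $t=\infty$.

The matrices of rank one form a curve in $Z$. For $i=5,6$, the equations $Mp_i'=0$ cut out a Cartier divisor. For $i\le4$ they cut out the curve $C_i$ of bidegree $(1,1)$ on which $\rho_2$ is the line through $p_i'$ and $(tA+B)p_i'$. So the fibre contains every prime divisor of the blowup of $Z$ along $M_0,C_1,\dots,C_4$, except $\{t=\infty\}$.

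Projection from $M_0$ maps $Z$ birationally to a rank four quadric. It contracts $\{t=\infty\}$ to a line $l_1$ and maps the $C_i$ to conics meeting $l_1$. For one value of $t$, the matrix $tA+B$ is a scalar plus a matrix of rank one. At that value the four points of the $C_i$ lie on a line $l_2$. So we obtain a configuration of the type that defines $V_2$.

It remains to see that the general configuration occurs. Put $l_2$ at $t=0$. Then $C_i$ consists of the lines through $p_i'$ and $tw_i+o$, for general vectors $w_i,o$. Scale so that $p_1'+\dots+p_4'=0$, and put $\rho=\sum p_i'\times w_i$. The formulas
\[
Ap_i'=\rho(p_i')w_i-\rho(w_i)p_i',\qquad Bp_i'=\rho(p_i')\,o
\]
are compatible with the relation between the $p_i'$, and they give the curves $C_i$. The plane $\ker\rho$ is preserved by $A$ and killed by $B$. So $(A,B)$ lies in the closure of our family. Hence Lemma \ref{F} and Proposition \ref{V123} apply.

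\subsection{The variety $X^{2,5}_7$}
Write $\PP^2=\PP(\CC^7/G)$, $\PP^5=\PP(\CC^7/\one)$ and $p_i=(e_i,e_i)$. By Gale duality, $G$ is the space of linear forms on $\PP^3$, evaluated at seven very general points $q_i$. To two meeting lines $l=\{g=g'=0\}$ and $l'=\{g=g''=0\}$, associate
\[
(y,w)=(g'g''/g,\ g'/g)\in\PP^2\times\PP^5,
\]
with coordinatewise operations. Let $\phi_w\colon G\to\CC^7/G$ be multiplication by $w$. Its kernel is $\langle g\rangle$ unless $l$ lies on a quadric through the $q_i$. When the kernel is $\langle g\rangle$, we recover $g$, $g'=gw$ and $\langle g,g''\rangle=\phi_w^{-1}(y)$. So the map is birational.

For generic $l'$, the lines $l$ form a rank four quadric, in which the conditions $q_i\in l$ define seven lines of one family. Their blowup is $V_1$. The lines $l$ that lie on a quadric through the $q_i$ are cut out by a cubic in the Pl\"ucker coordinates, namely the determinant of the restriction of the net of quadrics to $l$. This cubic contains the seven lines, so it defines $D_0\in|-K_{V_1}|$.

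By Proposition \ref{V123}, it suffices to show that each prime divisor of $V_1\setminus D_0$ appears on $X^{2,5}_7$. This is clear where all $g_i\ne0$. Two kinds of divisor remain; bars denote projection from $e_i$.

On the exceptional divisor over $\{q_i\in l\}$, the coordinate $w_i$ is finite and arbitrary. The kernel of $\overline\phi_w$ is $\langle g,a\rangle$, where $ag'-a'g$ is the unique quadric through $l$ and the seven points. This quadric is smooth at $q_i$, so $a_iw_i\ne a_i'$ for general $w_i$. Thus $\ker\phi_w=\langle g\rangle$, and the map is a local isomorphism.

On $\{g_i=0\}$, the point $(y,w)$ tends to $p_i$ in the direction $[\overline{g''w}:g_i''\overline w]$. A general $\overline w$ occurs, and $g''\mapsto(\overline{g''w},g_i'')$ maps $G$ onto $\CC^2\oplus\CC$. So this divisor maps onto $E_i$.

\subsection{The variety $X^{2,6}_8$}
Put $L=-K_S+E_8$, and $E_i'=L-E_i$ for $i\le7$, with sum $E'$. The curves $E_1',\dots,E_7',E_8$ contract to very general points $p_1',\dots,p_8'$ of a plane. We have
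\[
\cK(L)=\ker\Big(\bigoplus_{i\le7}\cO(E_i')\oplus\cO(-K_S)\to\cO(L)\Big),
\]
so $\cK(L)$ has $7+2-3=6$ independent sections. If a section vanishes at a point, then at least six of its first seven components are zero. No divisor $E_i+E_i'$ contains $E_8$, so the section is zero. We obtain an exact sequence
\[
0\to\cO^6\to\cK(L)\to\cO(E'-E_8)\to0.
\]
Since $H^0(\cK^*(-L))=0$, the extension class identifies $(\CC^6)^*$ with $H^1(S,E_8-E')=\CC^7/\one$.

The fibre of $\PP(\cK)\dashrightarrow\PP^5$ over $\xi$ is therefore the $\cO(E_8-E')$-torsor of class $\xi$. Its local sections are the sections of $\cO(E_8)$ with value $\xi_i$ on $E_i'$. So its prime divisors are those of the blowup of $\PP^2\times\PP^1$ at the points $(p_i',\xi_i)$ and $(p_8',\infty)$, except $\PP^2\times\infty$. Projecting the Segre threefold from $(p_8',\infty)$ contracts that divisor, and gives a rank four quadric with seven very general points. So the generic fibre is isomorphic in codimension one to $V_3$. Proposition \ref{V123} applies, and the proof of Theorem \ref{2m} is complete.\qed

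\section{The classification}

\begin{theorem}\label{main}
Let $n\ge1$. For very general points the following are equivalent:
\begin{enumerate}
\item[(a)] $X^{n,n+1}_s$ is log Fano;
\item[(b)] $X^{n,n+1}_s$ is a Mori dream space;
\item[(c)] $s\le\max\{6,n+3\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
The log Fano property and property (F) are both preserved when a point is forgotten. So (c) implies (a): use \cite{GPP} for $n=1$, Theorem \ref{236} for $n=2$, and Theorem \ref{n+3} for $n\ge3$. By \cite{BCHM}, (a) implies (b).

By Theorems \ref{2m} and \ref{347}, $X^{n,n+1}_7$ does not have (F) for $n\le3$. By Lemmas \ref{bundle}(b) and \ref{F}(c), property (F) passes from $X^{n,n+1}_{n+4}$ to $X^{n-1,n}_{n+3}$. By induction, $X^{n,n+1}_{n+4}$ does not have (F) for any $n\ge3$. So (b) implies (c).
\end{proof}

\begin{theorem}\label{main2}
Let $n\ge2$, $m\ge n+2$ and $(n,m,s)\ne(4,6,8)$. For very general points the following are equivalent:
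\begin{enumerate}
\item[(a)] $X^{n,m}_s$ is log Fano;
\item[(b)] $X^{n,m}_s$ is a Mori dream space;
\item[(c)] either $s\le m+1$ and $X^{n,0}_s$ is log Fano, or $(n,m,s)$ is $(2,4,6)$ or $(3,5,7)$.
\end{enumerate}
\end{theorem}
\begin{proof}
We may assume that $X^{n,0}_s$ is log Fano, since otherwise all three conditions fail. Then $\PP^n$ has a klt anticanonical $\QQ$-divisor with multiplicity greater than $n-1$ at each $p_i^1$. If $s\le m+1$, take the $p_i^2$ to be coordinate points and add the coordinate hyperplanes of $\PP^m$. Lemma \ref{criterion} shows that $X^{n,m}_s$ is log Fano.

If $s\ge m+2$, then $s\ge n+4$. The remaining triples are
\[
(2,4,6),\ (3,5,7);\qquad(2,4,7),\ (2,4,8),\ (2,5,7),\ (2,5,8),\ (2,6,8).
\]
The first two are log Fano by Theorem \ref{357}. The others are not Mori dream spaces by Theorem \ref{2m}.
\end{proof}

\section{Final remarks and open questions}

With the known case $n=m$ \cite{CT06,LP17}, Theorems \ref{main} and \ref{main2} show that the two properties are equivalent for all $X^{n,m}_s$ with $n,m\ge2$, with one possible exception.

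\begin{question}
Is $X^{4,6}_8$ a Mori dream space?
\end{question}

Our negative results rest on fibrations with fibres of trivial canonical class, which we found one at a time. We do not know a uniform reason for their existence.

\begin{question}
Is every Mori dream blowup of a product of projective spaces in very general points log Fano?
\end{question}

\begin{thebibliography}{BCHM}
\small
\bibitem[AHL]{AHL} M.~Artebani, J.~Hausen and A.~Laface. On Cox rings of K3 surfaces. \emph{Compos. Math.} 146 (2010).
\bibitem[AM16]{AM16} C.~Araujo and A.~Massarenti. Explicit log Fano structures on blow-ups of projective spaces. \emph{Proc. Lond. Math. Soc.} 113 (2016).
\bibitem[BCHM]{BCHM} C.~Birkar, P.~Cascini, C.~Hacon and J.~McKernan. Existence of minimal models for varieties of log general type. \emph{J. Amer. Math. Soc.} 23 (2010).
\bibitem[BMP]{BMP} M.~Bolognesi, A.~Massarenti and E.~Poma. Cox rings of blow-ups of multiprojective spaces. arXiv:2308.11283.
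\bibitem[CMSV]{CMSV} A.~Conca, M.~Mostafazadehfard, A.~K.~Singh and M.~Varbaro. Hankel determinantal rings have rational singularities. arXiv:1709.05685.
\bibitem[CT06]{CT06} A.-M.~Castravet and J.~Tevelev. Hilbert's 14th problem and Cox rings. \emph{Compos. Math.} 142 (2006).
\bibitem[DZ]{DZ} T.~Duarte Guerreiro and S.~Zikas. On Mori dreamness of blowups along space curves. arXiv:2509.10148.
\bibitem[FG12]{FG12} O.~Fujino and Y.~Gongyo. On canonical bundle formulas and subadjunctions. \emph{Michigan Math. J.} 61 (2012).
\bibitem[GPP]{GPP} T.~Grange, E.~Postinghel and A.~Prendergast-Smith. Log Fano blowups of mixed products of projective spaces and their effective cones. arXiv:2109.03736.
\bibitem[Huy]{Huy} D.~Huybrechts. \emph{Lectures on K3 surfaces}. Cambridge University Press, 2016.
\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori. \emph{Birational geometry of algebraic varieties}. Cambridge University Press, 1998.
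\bibitem[Laz]{Laz} R.~Lazarsfeld. \emph{Positivity in algebraic geometry II}. Springer, 2004.
\bibitem[LP17]{LP17} J.~Lesieutre and J.~Park. Log Fano structures and Cox rings of blow-ups of products of projective spaces. \emph{Proc. Amer. Math. Soc.} 145 (2017).
\bibitem[LU]{LU} A.~Laface and L.~Ugaglia. Cox ring of the generic fiber. arXiv:1708.02797.
\bibitem[Muk04]{Muk04} S.~Mukai. Geometric realization of $T$-shaped root systems and counterexamples to Hilbert's fourteenth problem. In \emph{Algebraic transformation groups and algebraic varieties}, Springer, 2004.
\bibitem[Muk05]{Muk05} S.~Mukai. Finite generation of the Nagata invariant rings in A-D-E cases. RIMS preprint 1502, 2005.
\bibitem[Nam]{Nam} Le Dinh Nam. The determinantal ideals of extended Hankel matrices. arXiv:1008.3843.
\bibitem[Oka]{Oka} S.~Okawa. On images of Mori dream spaces. \emph{Math. Ann.} 364 (2016).
\bibitem[PP]{PP} E.~Postinghel and A.~Prendergast-Smith. Bilinear secants and birational geometry of blowups of $\PP^n\times\PP^{n+1}$. arXiv:2412.19364.
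\bibitem[Sec]{Sec} L.~Seccia. Knutson ideals and determinantal ideals of Hankel matrices. arXiv:2003.14232.
\bibitem[Tot]{Tot} B.~Totaro. Hilbert's 14th problem over finite fields and a conjecture on the cone of curves. \emph{Compos. Math.} 144 (2008).
\bibitem[Zar]{Zar} O.~Zariski. The theorem of Riemann--Roch for high multiples of an effective divisor on an algebraic surface. \emph{Ann. of Math.} 76 (1962).
\end{thebibliography}

\end{document}
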